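\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\def\bpartial{{\bar\partial}}
\def\cW{{\mathcal W}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\Vect{{\mathcal Vect}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\pagestyle{plain}

\title{A short calculation of the global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song identified the global sections of the chiral de Rham complex of a compact Ricci-flat K\"ahler manifold with the invariants of a Lie algebra of Cartan type in a $\beta\gamma-bc$ system. A short proof of this theorem is given. It uses only the two lowest homogeneous components of a section, Bochner's principle and one integration by parts.
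\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Malikov, Schechtman and Vaintrob \cite{MSV} attached to every complex manifold $X$ a sheaf of vertex algebras $\Omega^{ch}_X$, the chiral de Rham complex. Its transition maps are differential operators rather than $\cO_X$-linear maps, and even $H^0(X,\Omega_X^{ch})$ is known in few cases. Projective spaces were treated in \cite{MS}, and K3 surfaces in \cite{S,S1}. Song \cite{S3} then proved that if $X$ is a compact K\"ahler manifold of dimension $d$ with holonomy group $SU(d)$ or $Sp(\frac d2)$, and $w$ is a holomorphic volume form or symplectic form respectively, then
$$H^0(X,\Omega_X^{ch})\cong \cW_+(T_xX)^{\Vect(T_xX,\,w|_x)}.$$
The right side is the part of the $\beta\gamma-bc$ system on $T_xX$ killed by the polynomial vector fields which preserve $w|_x$. He deduced a similar description for every compact Ricci-flat K\"ahler manifold, and Linshaw and Song \cite{LS} later found generators for these invariants. The only proof of Song's theorem that we know of is the original one. It takes a soft resolution of $\Omega^{ch}_X$, identifies it with the forms valued in a Hermitian bundle of vertex algebras, and expands $\bpartial$ there as a series of operators built from modes and derivatives of the curvature. In this paper we prove the theorem (Theorems \ref{thm:global} and \ref{thm:general}) without any of these constructions, and we check that our isomorphism is the same as Song's (Proposition \ref{prop:r}).

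The proof has three steps. First, an invariant element is fixed by the transition maps between Darboux charts, so it defines a global section. Next, we write any global section in a chart as $s=s_m+s_{m+1}+\cdots$, according to the action of the dilations. Then $s_m$ is a holomorphic tensor, hence parallel. The next component is not a tensor, but it fails to be one in the same way as the Christoffel symbols $\Gamma$, and $s_{m+1}-\Gamma\cdot s_m$ is a smooth tensor. So $R\cdot s_m$ is $\bpartial$-exact, where $R=\bpartial\Gamma$ is the curvature. It is also coclosed, because $X$ is Ricci-flat, and therefore it vanishes. Finally, this forces $s_m$ to be invariant, and we subtract the corresponding global section from $s$ and repeat.

The last step, and the plan of showing that the curvature kills a parallel leading term, are due to Song \cite{S3}; see also \cite{S1}. In particular Lemmas \ref{lem:generate} and \ref{lem:one} are versions of lemmas in \cite{S3}, and we include their proofs. Filtrations of $\Omega_X^{ch}$ with tensor bundles as quotients go back to \cite{MSV}, and ours is essentially that of \cite{S2}. The reading of $R$ as the Dolbeault representative of the obstruction to a holomorphic connection is due to Atiyah \cite{A}; see \cite{Ka}. The simplification comes from the first two steps. Both rest on the familiar rescaling $\varphi(t\xi)/t$ of a coordinate change (Alexander's trick), which takes the place of the calculations with modes.

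The paper is arranged as follows: section \ref{sec:bg} fixes notation for the $\beta\gamma-bc$ system; section \ref{sec:cartan} treats the action of the Lie algebras of Cartan type; section \ref{sec:cdr} contains the two facts we need about coordinate changes in the chiral de Rham complex; section \ref{sec:global} determines the global sections.

\section{$\beta\gamma-bc$ system}\label{sec:bg}
\subsection{Generators}
Our conventions for vertex algebras are those of \cite{Kac}. Let $V$ be a complex vector space with linear coordinates $\xi_1,\dots,\xi_d$, and write $\partial_i=\partial/\partial\xi_i$. The $\beta\gamma-bc$ system $\cW(V)$ has even generators $\beta^i,\gamma^i$ and odd generators $b^i,c^i$, with nontrivial OPEs
$$\beta^i(z)\gamma^j(w)\sim\frac{\delta_{ij}}{z-w},\qquad b^i(z)c^j(w)\sim\frac{\delta_{ij}}{z-w}.$$
Let $\cW_+=\cW_+(V)$ be the subalgebra generated by $\beta^i,\partial\gamma^i,b^i,c^i$. Then $\cW(V)=\mathbb C[\gamma^1_{(-1)},\dots,\gamma^d_{(-1)}]\otimes\cW_+$. Identifying $\gamma^i_{(-1)}$ with $\xi_i$, we regard an element of $\cW(V)$ as a polynomial function $V\to\cW_+$. In this picture $\cW_+$ consists of the constant functions, and $\beta^i_{(0)}$ acts as $\partial_i$.

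The zero mode $Q_{(0)}$ of $Q=\sum_i:\beta^ic^i:$ is an odd derivation of square zero, with $Q_{(0)}\gamma^i=c^i$ and $Q_{(0)}b^i=\beta^i$.

\subsection{Weight and degree}
The generators $\beta^i,b^i$ have conformal weight $1$, and $\gamma^i,c^i$ have weight $0$. The weight $k$ part $\cW_+[k]$ is finite dimensional.

An element $A\in GL(V)$ acts on $\cW(V)$ by pullback $A^*$, with $\gamma^i,c^i$ transforming like $\xi_i$ and $\beta^i,b^i$ like $\partial_i$. We say that $a\in\cW_+$ has \textsl{degree} $m$ if $(t\,\id)^*a=t^ma$ for all $t\ne0$. Thus $\partial\gamma^i,c^i$ have degree $1$ and $\beta^i,b^i$ have degree $-1$. The degree $m$ part $\cW_+[k]_m$ of $\cW_+[k]$ is, as a $GL(V)$ module, a finite direct sum of tensor products of symmetric and exterior powers of $V$ and $V^*$.

\section{Lie algebras of Cartan type and their action}\label{sec:cartan}
\subsection{Special and Hamiltonian series}
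Let $\Vect(V)=\bigoplus_{n\ge-1}\Vect_n(V)$ be the Lie algebra of polynomial vector fields, where $\Vect_n(V)=\Sym^{n+1}V^*\otimes V$. Let $d\geq2$, and let $\omega$ be one of the forms
$$\omega_0=d\xi_1\wedge\dots\wedge d\xi_d,\qquad \omega_1=d\xi_1\wedge d\xi_2+\dots+d\xi_{d-1}\wedge d\xi_d\quad(d\text{ even}).$$
The vector fields which preserve $\omega$ form a graded subalgebra $\fg=\Vect(V,\omega)=\bigoplus_{n\geq -1}\fg_n$, and $\fg_0$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$. Since $\omega$ is constant, $v$ lies in $\fg$ if and only if its Jacobian matrix $Dv$ takes values in $\fg_0$.

\begin{lemma}\label{lem:generate}
For $n\ge1$, the $\fg_0$ module $\fg_n$ is irreducible and $[\fg_n,\fg_1]=\fg_{n+1}$.
\end{lemma}
\begin{proof}
For $\omega_0$, $\fg_n$ is the kernel of the contraction $\Sym^{n+1}V^*\otimes V\to\Sym^nV^*$. For $\omega_1$, Hamiltonian functions identify $\fg_n$ with $\Sym^{n+2}V^*$. These are standard irreducible representations of $\mathfrak{sl}(V)$ and $\mathfrak{sp}(V)$ \cite{FH}. In both cases the submodule $[\fg_n,\fg_1]$ of $\fg_{n+1}$ contains $[\xi_1^{n+1}\partial_2,\xi_2^2\partial_1]\neq0$, so it is all of $\fg_{n+1}$.
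\end{proof}

\subsection{The action on $\cW(V)$}
By \cite[Part III]{MS}, the formula
\begin{equation}\label{eqn:L}
\cL(v)=\Big(Q_{(0)}\sum_i:v^i(\gamma)b^i:\Big)_{(0)},\qquad v=\sum_iv^i\partial_i,
\end{equation}
defines an action of the Lie algebra $\Vect(V)$ on $\cW(V)$ by derivations which preserve the weight. The derivation $\cL(v)$ commutes with $Q_{(0)}$, and for a function $f$ the OPEs give
\begin{equation}\label{eqn:Lgen}
\cL(v)f=v(f),\qquad \cL(v)b^i=-\sum_j:(\partial_iv^j)b^j:.
\end{equation}
These properties determine $\cL(v)$, since $c^i=Q_{(0)}\gamma^i$ and $\beta^i=Q_{(0)}b^i$. We have $\cL(\partial_i)=\beta^i_{(0)}=\partial_i$, so every $\fg$ invariant is a constant function: $\cW(V)^\fg=\cW_+^\fg$.

For a quadratic vector field $v\in\Vect_1(V)$ and $a\in\cW_+$, let
$$v\cdot a=(\cL(v)a)(0)\in\cW_+$$
be the value of the function $\cL(v)a$ at the origin. This pairing is bilinear and $GL(V)$ equivariant, and in particular it raises the degree of $a$ by one.

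\begin{lemma}\label{lem:one}
Suppose that $a\in\cW_+$ is killed by $\fg_0$, and that $v\cdot a=0$ for one nonzero $v\in\fg_1$. Then $a$ is killed by $\fg$. The same holds for $a\in\cW_+(V\oplus V')$, with $\fg$ regarded as an algebra of vector fields on $V\oplus V'$.
\end{lemma}
\begin{proof}
Every constant vector field $e$ kills $a$ and satisfies $[e,v]\in\fg_0$. Hence $\cL(e)\cL(v)a=\cL([e,v])a=0$, the function $\cL(v)a$ is constant, and $\cL(v)a=v\cdot a=0$. The annihilator of $a$ is thus a Lie subalgebra containing $\fg_{-1}$, $\fg_0$ and $v$. By Lemma \ref{lem:generate} it contains $\fg$.
\end{proof}

\section{Chiral de Rham complex}\label{sec:cdr}
\subsection{Definition}
We recall the construction of \cite[\S\S3--4]{MSV}. For an open set $U\subset V$, the vertex algebra $\Omega^{ch}(U)=\cO(U)\otimes\cW_+$ is obtained from $\cW(V)$ by allowing holomorphic functions in place of polynomials. A section of weight $k$ is a holomorphic function $u:U\to\cW_+[k]$, and we write $u=\sum_ju_j$ with $u_j:U\to\cW_+[k]_j$. On sections of given weights, each $n$-th product is a bidifferential operator with constant coefficients. Equations (\ref{eqn:L}) and (\ref{eqn:Lgen}) remain valid for holomorphic $v$ and $f$.

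A biholomorphic map $\varphi:U\to U'$ induces an isomorphism of vertex algebras $\varphi^*:\Omega^{ch}(U')\to\Omega^{ch}(U)$. It preserves the weight, commutes with $Q_{(0)}$, and is determined by
\begin{equation}\label{eqn:change}
\varphi^*f=f\circ\varphi,\qquad \varphi^*b^i=\sum_j:\big((D\varphi)^{-1}\big)^j_i\,b^j:.
\end{equation}
We have $(\psi\circ\varphi)^*=\varphi^*\psi^*$. For an affine map $\varphi$ with linear part $A$, Equation (\ref{eqn:change}) gives
\begin{equation}\label{eqn:affine}
(\varphi^*u)(\xi)=A^*\big(u(\varphi(\xi))\big).
\end{equation}
The sheaf $\Omega_X^{ch}$ is glued from these algebras. That is, a section $s$ assigns to every holomorphic chart $\kappa$ with values in $V$ a local section $s^\kappa$, and $s^\kappa=\varphi^*s^{\kappa'}$ where $\kappa'=\varphi\circ\kappa$.

\subsection{Coordinate changes}
We first record that $\cL$ is the infinitesimal form of $\varphi^*$. Let $\varphi_t$ be a family of local biholomorphisms and $u^t$ a family of sections of weight $k$, both holomorphic in $(t,\xi)$, and put $v_t=(\partial_t\varphi_t)\circ\varphi_t^{-1}$. Then $\varphi_t^*u^t$ is holomorphic in $(t,\xi)$, and
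\begin{equation}\label{eqn:derivative}
\partial_t(\varphi_t^*u^t)=\varphi_t^*\big(\cL(v_t)u^t+\partial_tu^t\big).
\end{equation}
Indeed, sections are finite sums of iterated products of the generators, and the products are bidifferential operators. This gives the holomorphic dependence and the Leibniz rule. By the composition law it remains to treat $t=0$ and $\varphi_0=\id$, with $u^t$ independent of $t$. There $\partial_t\varphi_t^*$ is a derivation commuting with $Q_{(0)}$, and differentiating (\ref{eqn:change}) gives (\ref{eqn:Lgen}). In particular, $\cL$ restricted to $\Vect_0(V)=\mathfrak{gl}(V)$ is the derivative of the action $A\mapsto A^*$.

Both of the following lemmas are obtained by applying (\ref{eqn:derivative}) to the family
\begin{equation}\label{eqn:rescale}
\varphi_t(\xi)=t^{-1}\varphi(t\xi),
\end{equation}
where $\varphi$ is defined on a ball around $0$ and $\varphi(0)=0$. This family extends holomorphically to $t=0$, with $\varphi_0=D\varphi(0)$.

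\begin{lemma}\label{lem:glue}
Let $K\subset GL(V)$ be a closed complex subgroup with Lie algebra $\fk$. Let $a\in\cW_+$ be fixed by $K$ and killed by every polynomial vector field whose Jacobian takes values in $\fk$. If $D\varphi$ takes values in $K$, then $\varphi^*a=a$.
\end{lemma}
\begin{proof}
The claim is local and translations fix $a$, so we may use the family (\ref{eqn:rescale}) for $0\le t\le1$. Since $D\varphi_t(\xi)=D\varphi(t\xi)\in K$, the Jacobian of $v_t$ takes values in $\fk$. The same is then true for the Taylor polynomials of $v_t$ at any point. The value of $\cL(v_t)a$ at a point depends only on such a polynomial, so $\cL(v_t)a=0$. By (\ref{eqn:derivative}), $\varphi^*a=\varphi_0^*a=a$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $u$ be a section of weight $k$ with $u_j=0$ for $j<m$, and let $\tilde u=\varphi^*u$. At a point $y$, write
$$\varphi(y+\xi)=\varphi(y)+A\big(\xi+v(\xi)\big)+O(|\xi|^3),\qquad A\in GL(V),\quad v\in\Vect_1(V).$$
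Then $\tilde u_j(y)=0$ for $j<m$, and
$$\tilde u_m(y)=A^*u_m(\varphi(y)),\qquad \tilde u_{m+1}(y)=A^*u_{m+1}(\varphi(y))+v\cdot\tilde u_m(y).$$
\end{lemma}
\begin{proof}
By (\ref{eqn:affine}) we may assume that $y=\varphi(y)=0$ and $A=\id$, so that $\varphi_t=\id+tv+O(t^2)$. Let $\delta_t(\xi)=t\xi$ and $u^t=t^{-m}\delta_t^*u$. Then
$$u^t(\xi)=\sum_{j\ge m}t^{j-m}u_j(t\xi)$$
is holomorphic at $t=0$, and $u^0$ is the constant $u_m(0)$. From $\varphi\circ\delta_t=\delta_t\circ\varphi_t$ we get $t^{-m}\delta_t^*\tilde u=\varphi_t^*u^t$. Evaluating at the origin and using (\ref{eqn:derivative}),
$$\sum_jt^{j-m}\tilde u_j(0)=u_m(0)+t\big(v\cdot u_m(0)+u_{m+1}(0)\big)+O(t^2).$$
Now compare the coefficients.
\end{proof}

\section{Global sections on compact Ricci-flat K\"ahler manifolds}\label{sec:global}
Throughout this section $X$ is a compact connected Ricci-flat K\"ahler manifold of dimension $d$. We fix $x\in X$, put $V=T_xX$, and let $G\subset GL(V)$ be the holonomy group. Every global section of $\Omega_X^{ch}$ is a finite sum of sections of fixed weight.

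\subsection{The lowest component of a section}
We use two classical facts. The first is Bochner's principle \cite{YB,B}: on $X$, every holomorphic tensor field is parallel.

The second concerns the curvature. In a chart $\kappa$, the Christoffel symbols at a point define a quadratic vector field
$$\Gamma^\kappa=\tfrac12\sum_{i,j,l}\Gamma^l_{ij}\,\xi_i\xi_j\,\partial_l\in\Vect_1(V).$$
If $\kappa'=\varphi\circ\kappa$, and $A,v$ are as in Lemma \ref{lem:two}, their transformation law is
\begin{equation}\label{eqn:Gamma}
\Gamma^\kappa=A^*\Gamma^{\kappa'}+v .
\end{equation}
The curvature tensor is $R=\bpartial\Gamma^\kappa$, a global $(0,1)$ form with values in $\Sym^2T^*X\otimes TX$. For $\eta\in\bar T_pX$, the Jacobian of the quadratic vector field $R(\eta)$ at $\xi\in T_pX$ is the curvature endomorphism of the pair $(\eta,\xi)$. If $H^{\bar qp}$ is the inverse of the metric, the second Bianchi identity gives
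$$\sum_{p,q} H^{\bar qp}\nabla_pR^l_{ij\bar q}=\nabla_i\sum_{p,q} H^{\bar qp}R^l_{pj\bar q}.$$
The last sum is the Ricci tensor, up to sign. Hence
\begin{equation}\label{eqn:coclosed}
\bpartial^*R=0.
\end{equation}

Let $E_j[k]$ be the holomorphic bundle associated with $TX$ and the $GL(V)$ module $\cW_+[k]_j$. It is a direct sum of bundles of tensors with given symmetries, and it carries the induced metric and connection. The \textsl{order} of a nonzero global section $s$ of weight $k$ is the least $m$ such that $s_m^\kappa\ne0$ in some chart.

\begin{lemma}\label{lem:key}
Let $s$ be a global section of $\Omega_X^{ch}$ of weight $k$ and order $m$. Then the components $s_m^\kappa$ define a parallel section $s_m$ of $E_m[k]$, and $R\cdot s_m=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:two}, the $s_m^\kappa$ define a holomorphic section of $E_m[k]$, which is parallel by Bochner's principle. Put
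$$\sigma^\kappa=s^\kappa_{m+1}-\Gamma^\kappa\cdot s^\kappa_m .$$
Under a change of chart, the terms $v\cdot s_m^\kappa$ coming from Lemma \ref{lem:two} and from (\ref{eqn:Gamma}) cancel, so that $\sigma^\kappa=A^*\sigma^{\kappa'}$. Thus $\sigma$ is a global smooth section of $E_{m+1}[k]$. Since $s_m^\kappa$ and $s_{m+1}^\kappa$ are holomorphic, $\bpartial\sigma=-R\cdot s_m$. The pairing is $GL(V)$ equivariant and $s_m$ is parallel, so $\bpartial^*(R\cdot s_m)=(\bpartial^*R)\cdot s_m=0$ by (\ref{eqn:coclosed}). Therefore
$$\|R\cdot s_m\|^2=\|\bpartial\sigma\|^2=(\sigma,\bpartial^*\bpartial\sigma)=0.$$
\end{proof}

\subsection{Holonomy $SU(d)$ and $Sp(\frac d2)$}
A compact K\"ahler manifold with one of these holonomy groups is Ricci-flat. Let $w$ be a nowhere vanishing holomorphic $d$ form if $G=SU(d)$, and a holomorphic symplectic form if $G=Sp(\frac d2)$. Put $\omega=w|_x$ and $\fg=\Vect(V,\omega)$. The form $w$ is parallel, so $G$ lies in the stabilizer $K$ of $\omega$. The group $K$ is $SL(V)$ or $Sp(V)$. It is connected, and its Lie algebra $\fg_0$ is the complexification of that of $G$.

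Call a chart $\kappa$ \textsl{adapted} if $\kappa^*\omega=w$. By Darboux's theorem and its analogue for volume forms, adapted charts cover $X$. Composing with an element of $K$, we can choose one around $x$ with $d\kappa_x=\id$.

\begin{thm}\label{thm:global}
Let $X$ be a compact K\"ahler manifold with holonomy group $SU(d)$ or $Sp(\frac d2)$, and let $w$ be as above. Every global section of $\Omega_X^{ch}$ is given in all adapted charts by one and the same constant, and taking this constant is an isomorphism of vertex algebras
$$H^0(X,\Omega_X^{ch})\cong\cW_+(T_xX)^{\Vect(T_xX,\,w|_x)}.$$
\end{thm}
\begin{proof}
An element $a\in\cW_+^\fg$ is fixed by the connected group $K$, and the Jacobian of a transition map between adapted charts takes values in $K$. By Lemma \ref{lem:glue}, there is a global section $\iota(a)$ which equals $a$ in every adapted chart. The map $\iota:\cW_+^\fg\to H^0(X,\Omega_X^{ch})$ is an injective homomorphism of vertex algebras. We show that it is onto.

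Let $s$ have weight $k$ and order $m$, and put $a=s_m(x)\in\cW_+[k]_m$. By Lemma \ref{lem:key}, $s_m$ is parallel, so $a$ is fixed by $G$ and killed by $\fg_0$. We claim that $a\in\cW_+^\fg$. If $d=1$, then $\fg=\fg_{-1}$ and there is nothing to prove. Otherwise $X$ is not flat, and $R(\eta)\neq0$ for some $p\in X$ and $\eta\in\bar T_pX$. Parallel transport from $p$ to $x$ carries $s_m(p)$ to $a$, and it carries $R(\eta)$ to a nonzero $v\in\Vect_1(V)$. Curvature endomorphisms lie in the complexified holonomy algebra, so $Dv$ takes values in $\fg_0$, that is, $v\in\fg_1$. Lemma \ref{lem:key} gives $v\cdot a=0$, and the claim follows from Lemma \ref{lem:one}.

The section $s-\iota(a)$ has no components of degree less than $m$. Its component of degree $m$ is parallel and vanishes at $x$, so it is zero. Hence $s-\iota(a)$ is zero or has order greater than $m$. Only finitely many degrees occur in $\cW_+[k]$, so by descending induction on the order, $s$ lies in the image of $\iota$.
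\end{proof}

\subsection{Arbitrary holonomy}
We use the decomposition theorem \cite{B}, \cite[\S6.2]{J}: some finite cover $Y$ of $X$ is, as a K\"ahler manifold, a product $X_0\times X_1\times\dots\times X_r$, where $X_0$ is a flat torus and, for $i\geq1$, $X_i$ is compact of dimension $d_i\ge2$ with holonomy group $G_i=SU(d_i)$ or $Sp(\frac{d_i}2)$.

Choose a point of $Y$ over $x$. Then $V=V_0\oplus\dots\oplus V_r$, and the identity component $G_0=G_1\times\dots\times G_r$ of $G$ has finite index. For $i\geq1$, let $w_i$ be a holomorphic volume form or symplectic form on $X_i$, according to the type of $G_i$. Let $\omega^i$ be its value on $V_i$, and $K_i\subset GL(V_i)$ the stabilizer of $\omega^i$. Since $G$ normalizes $G_0$, the set $K=G\cdot(K_1\times\dots\times K_r)$ is a closed complex subgroup of $GL(V)$. Its Lie algebra $\fk$ is the complexification of that of $G_0$. Put
$$\Vect(V,G_0)=\Vect_{-1}(V_0)\oplus\bigoplus_{i=1}^r\Vect(V_i,\omega^i).$$
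This is exactly the algebra of polynomial vector fields with Jacobian in $\fk$. Indeed, such a Jacobian is block diagonal, so the $V_i$ component of the field depends only on the $V_i$ variables, and the $V_0$ component is constant.

We now call a chart $\kappa$ \textsl{adapted} if each $d\kappa_p$ is a parallel transport from $p$ to $x$ followed by an element of $K$. The Jacobians of the transition maps between such charts take values in $K$. Because the $w_i$ are parallel, the product of a flat chart on $X_0$ and adapted charts on $X_1,\dots,X_r$ gives an adapted chart on $X$. So these charts cover $X$.

\begin{thm}\label{thm:general}
Let $X$ be a compact connected Ricci-flat K\"ahler manifold. Every global section of $\Omega_X^{ch}$ is given in all adapted charts by one and the same constant, and taking this constant is an isomorphism of vertex algebras
$$H^0(X,\Omega_X^{ch})\cong\big(\cW(T_xX)^{\Vect(T_xX,G_0)}\big)^{G/G_0}.$$
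\end{thm}
\begin{proof}
An element of the right side lies in $\cW_+$ and is fixed by $K$, so Lemma \ref{lem:glue} again defines an injective homomorphism $\iota$ into $H^0(X,\Omega_X^{ch})$.

Let $s$ have weight $k$ and order $m$. By Lemma \ref{lem:key}, $a=s_m(x)$ is fixed by $G$. Fix $i\ge1$. Since $X_i$ is not flat, there is an antiholomorphic vector $\eta$ on $Y$, tangent to the factor $X_i$, with $R(\eta)\ne0$. Parallel transport in $Y$ turns $R(\eta)$ into a nonzero quadratic field $v\in\Vect(V_i,\omega^i)$, and $v\cdot a=0$ by Lemma \ref{lem:key}. By Lemma \ref{lem:one}, $a$ is killed by $\Vect(V_i,\omega^i)$. As an element of $\cW_+$, it is also killed by $\Vect_{-1}(V_0)$. So $\iota(a)$ is defined, and the last paragraph of the proof of Theorem \ref{thm:global} applies without change.
\end{proof}

\subsection{Comparison with the restriction map}
In \cite{S3} the isomorphisms are given by a map $\bar r_x$ defined through the metric. Let $(H_{ij})$ be the matrix of the metric in a chart around $x$, and $(H^{ji})$ its inverse. In the smooth chiral de Rham complex, consider the fields
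\begin{equation}\label{eqn:bold}
\sum_i:H_{ij}\partial\gamma^i:,\qquad\sum_i:H_{ij}c^i:,\qquad\sum_i:H^{ji}b^i:,\qquad Q_{(0)}\sum_i:H^{ji}b^i:.
\end{equation}
A section $s$ is written as a sum of monomials in their negative modes, applied to smooth functions. If $H_{ij}(x)=\delta_{ij}$, then $\bar r_x(s)\in\cW_+$ is obtained by evaluating these functions at $x$ and replacing the fields (\ref{eqn:bold}) by $\partial\gamma^j,c^j,b^j,\beta^j$. The map does not depend on the chart.

\begin{proposition}\label{prop:r}
The isomorphisms of Theorems \ref{thm:global} and \ref{thm:general} are equal to $\bar r_x$.
\end{proposition}
\begin{proof}
A Ricci-flat K\"ahler metric is real analytic \cite{DK}. So there is a normal chart $\kappa=(\gamma^1,\dots,\gamma^d)$ centered at $x$ in the sense of Bochner \cite{Bo}: we have $d\kappa_x=\id$, with orthonormal coordinates on $V$, and the power series $H_{ij}(\gamma,\bar\gamma)$ satisfies $H_{ij}(\gamma,0)=\delta_{ij}$. In the general case we take the product of such charts on the factors of $Y$.

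Expand all functions at $x$ and set $\bar\gamma=0$. This operation respects products, leaves holomorphic objects unchanged, and turns the fields (\ref{eqn:bold}) into $\partial\gamma^j,c^j,b^j,\beta^j$. Hence $\bar r_x(s)=s^\kappa(0)$. The operation also kills the Christoffel symbols. Applied to $\nabla w=0$, or to $\nabla w_i=0$, it shows that these forms have constant coefficients in $\kappa$. So $\kappa$ is adapted, and $s^\kappa(0)$ is the constant of the two theorems.
\end{proof}

\end{document}
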